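\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\pathto}{\rightsquigarrow}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof for bounded sign variation]{Bounded sign variation in real projective space: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Machacek proved that the points of $\RP^{n-1}$ with at most $m$ sign changes form a PL manifold which collapses to $\RP^m$.
We obtain both assertions from one short induction, with no shelling and no discrete Morse theory.
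We also give a direct proof of his description of the spaces that arise from boundary measurement with one source.
\end{abstract}

\maketitle

\section{Introduction}

Postnikov's totally nonnegative Grassmannian~\cite{Pos} can be described either by a bound on sign variation or by boundary measurement of networks in a disk.
Machacek~\cite{Mac} enlarged it in two ways, by raising the bound and by allowing the disk to have holes, and he analyzed the resulting subsets of projective space.
His main theorem concerns the set $\Gr^{\var\le m}_{1,n}$ of points of $\RP^{n-1}$ with at most $m$ sign changes.
It says that a natural triangulation of this set is a combinatorial manifold, and that the set collapses to $\RP^m$ \cite[Theorems 3.4 and 3.6]{Mac}.
The purpose of this paper is to prove that theorem more simply.

We know of two earlier approaches, and both rest on a lexicographic shelling.
Machacek builds a recursive coatom ordering from a graded lexicographic order on sets of sign changes, and then verifies the pseudomanifold conditions.
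For the collapse he makes a separate construction of an acyclic matching and a discrete Morse function.
The double cover of $\Gr^{\var\le m}_{1,n}$ had been studied before by Klee and Novik~\cite{KN}, who denote it $\mathcal B(m,n)$.
They shell a vertex star in graded lexicographic order and apply the theorem of Danaraj and Klee~\cite{DK} to see that it is a ball.
The manifold property follows by gluing two such stars, or from a vertex transitive symmetry as in \cite[Example 3.5]{BD}.
Klee and Novik also remark that their shelling leads to a collapse onto a sphere.

Our proof puts no order on the facets.
It uses only that a zero can be replaced by a copy of a neighboring sign without changing the sign variation.
This makes every link a union of two cones whose bases are smaller links, one contained in the other.
By induction every link is the boundary of a cross-polytope or a collapsible ball, and this single statement gives both the manifold property and the collapse.
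Filling zeros with neighboring signs is already a step in the shelling arguments of \cite{KN,Mac}.
Gluing two cones over nested balls is how Novik and Zheng \cite[Section 3]{NZ} construct a different family of balls.
Our contribution is to see that, taken together, these two ideas make the shelling and the matching unnecessary.

The rest of the paper has three parts.
Section~\ref{sec:def} recalls the two families of spaces.
Section~\ref{sec:var} contains the whole proof of the main theorem: the induction is Lemma~\ref{lem:link}, and the two conclusions are Theorems~\ref{thm:manifold} and~\ref{thm:collapse}.
The classification of the Cohen--Macaulay cases follows in Corollary~\ref{cor:CM}.
Section~\ref{sec:meas}, which is independent of Section~\ref{sec:var}, reproves in Theorem~\ref{thm:onesource} that the spaces coming from networks are among the spaces $\Gr^{\var\le m}_{1,n}$.
In place of the network reductions of \cite{Mac}, we read all the signs of a boundary measurement from one tree inside the network.

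\section{The two families of spaces}
\label{sec:def}

In this section we recall the definitions of \cite{Mac} in the case of $\Gr_{1,n}=\RP^{n-1}$.

\subsection{Sign variation}
For $v\in\R^n$, let $\var(v)$ be the number of sign changes in the sequence of nonzero entries of $v$.
It is unchanged when $v$ is multiplied by a nonzero scalar, and it does not increase when an entry is replaced by zero.

\begin{definition}
For $0\le m\le n-1$, put $\Gr^{\var\le m}_{1,n}:=\{[v]\in\RP^{n-1}:\var(v)\le m\}$.
\end{definition}

\subsection{Networks}
This subsection is needed only in Section~\ref{sec:meas}.
The construction is due to Postnikov~\cite{Pos} for the disk, and was extended in \cite{GSV,FGM}.

Let $S$ be a compact connected surface in the plane with $b\ge1$ boundary circles.
Choose $b-1$ disjoint arcs between boundary circles, called \emph{cuts}, such that cutting $S$ along them leaves a disk $T$.
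Fix a direction and a starting point on $\partial T$.

A \emph{network} is a finite directed graph $N$ embedded in $S$, with a weight $x_e>0$ on each edge.
As in \cite{Pos}, loops and multiple edges are allowed.
The graph meets $\partial S$ in $n$ vertices, numbered $1,\dots,n$ along $\partial T$.
One of them, $k$, is a nonisolated source, and each of the others is isolated or a sink of degree one.
Interior vertices have degree three and are neither sources nor sinks.
The cuts avoid the vertices and are transverse to the edges.

Let $P:k\pathto j$ be a directed path to a boundary vertex $j\neq k$, possibly with repeated edges.
Close it to a plane curve $C(P)$ by returning from $j$ to $k$ along $\partial T$.
Let $r_P$ be the rotation number of $C(P)$ with its corners rounded, and put $\eps(P):=(-1)^{r_P+1}$.
The \emph{boundary measurement} $B(N,T)=(B_1,\dots,B_n)$ is given by $B_k=1$ and
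\[B_j=\sum_{P:k\pathto j}\eps(P)\prod_{e\in P}x_e \qquad (j\ne k).\]
Here the sum is a formal power series which represents a rational function, and that function is evaluated at the given weights.
The proof of Lemma~\ref{lem:tree} shows that this makes sense.

\begin{definition}
Let $\Gr^S_{1,n}\subseteq\RP^{n-1}$ be the set of all points $[B(N,T)]$, as the network and the cuts vary.
\end{definition}

\section{Complexes of sign vectors}
\label{sec:var}

In this section we prove the main theorem.
We begin by listing the general facts that will be used.

\subsection{Some PL topology}
Our simplicial complexes contain the empty face, except for the \emph{void} complex, which has no faces.
We regard $\{\varnothing\}$ as a sphere of dimension $-1$.
The cone over $L$ with apex $p$ is written $p*L$, and it is void if $L$ is.
A \emph{combinatorial $d$-manifold} is a complex in which the link of each nonempty face $F$ is a PL ball or PL sphere of dimension $d-|F|$.
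We need three textbook facts; see \cite[Chapter I]{Hud} or \cite[Chapters 2 and 3]{RS}.
\begin{enumerate}
\item[(PL1)] The cone over a PL ball or PL sphere of dimension $d-1$ is a PL $d$-ball whose boundary contains the base.
\item[(PL2)] If two PL $d$-balls intersect in a PL $(d-1)$-ball lying in the boundary of each, then their union is a PL $d$-ball.
\item[(PL3)] A complex is a combinatorial manifold if and only if its polyhedron is a PL manifold, possibly with boundary. In particular, the property is preserved by subdivision.
\end{enumerate}

Two cells $\sigma<\tau$ of a regular CW complex form a \emph{free pair} if $\tau$ is the only cell strictly above $\sigma$ in the closure order.
We write $X\searrow Y$, and say that $X$ \emph{collapses} to $Y$, if $Y$ is obtained from $X$ by successively removing free pairs.
A simplicial complex is \emph{collapsible} if it collapses to a vertex $p$.
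We count $\varnothing<\{p\}$ as one last free pair, so that all the faces get removed.
Two observations follow from the definition.
\begin{enumerate}
\item[(C1)] A nonvoid cone $p*L$ is collapsible. Indeed, remove the pairs $F<F\cup\{p\}$, for $F\in L$, in order of decreasing $|F|$.
\item[(C2)] Suppose that the cells $\sigma\ge q$, for a vertex $q$, form a poset isomorphic to the poset of all faces of a collapsible complex. Then these cells can be removed by a collapse. Indeed, they form an upper set, so a pair which is free among them is free in the whole complex.
\end{enumerate}

\subsection{The cell structure}
Let $e_1,\dots,e_n$ be the standard basis of $\R^n$.
Identify a sign vector $\omega\in\{-1,0,1\}^n$ with the face $\{\omega_ie_i:\omega_i\ne0\}$ of the cross-polytope $\operatorname{conv}\{\pm e_1,\dots,\pm e_n\}$.
Then
\[K_{n,m}:=\{\omega:\var(\omega)\le m\}\]
is a simplicial complex, the one studied in \cite{KN}.
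Its quotient by the antipodal map is $\Gr^{\var\le m}_{1,n}$.
Each simplex embeds in the quotient, which is therefore a regular CW complex with one cell for each pair $\pm\omega$ of nonempty faces.
As in \cite{Mac}, we let $\Delta_{n,m}$ be its barycentric subdivision, that is, the simplicial complex of chains of cells.

For a nonzero sign vector $\omega$, put
\[L(\omega):=\{\tau\in\{-1,0,1\}^n:\ \tau_i=0\text{ whenever }\omega_i\ne0,\ \ \var(\omega+\tau)\le m\}.\]
This is the link of $\omega$ in $K_{n,m}$ if $\var(\omega)\le m$, and it is void otherwise.
Call $L(\omega)$ \emph{full} if it contains every sign vector supported on the zeros of $\omega$.
If $\omega$ has $z$ zeros, a full link is the boundary of a $z$-dimensional cross-polytope, and so is a PL $(z-1)$-sphere.

\subsection{The manifold property}
The next lemma does all the work.

\begin{lemma}
\label{lem:link}
If $\omega$ is a nonempty face of $K_{n,m}$ with $z$ zeros, then $L(\omega)$ is either full or a collapsible PL $(z-1)$-ball.
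\end{lemma}

\begin{proof}
We use induction on $z$.
If $z=0$, then $L(\omega)=\{\varnothing\}$ is full.
Otherwise $\omega$ has a zero, in position $i$ say, next to a nonzero entry $s$.
Put
\[p=se_i,\qquad q=-se_i,\qquad L_p=L(\omega+p),\qquad L_q=L(\omega+q).\]
Writing $s$ in place of a zero next to an $s$ does not change the sign variation.
So $L_p$ consists of \emph{all} the faces $\tau$ of $L(\omega)$ with $\tau_i=0$.
In particular $L_p$ is not void and $L_q\subseteq L_p$, and we have
\[L(\omega)=(p*L_p)\cup(q*L_q),\qquad (p*L_p)\cap(q*L_q)=L_q.\]
By induction, (PL1) and (C1), the cone $p*L_p$ is a collapsible PL $(z-1)$-ball.
By induction again, there are three possibilities for $L_q$.

If $L_q$ is void, then $L(\omega)=p*L_p$.
If $L_q$ is full, then so is $L_p$, and hence so is $L(\omega)$.
If $L_q$ is a collapsible PL $(z-2)$-ball, then $L(\omega)$ is a PL $(z-1)$-ball by (PL1) and (PL2), and it is collapsible because $L(\omega)\searrow p*L_p$ by (C2).
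\end{proof}

For example, take $n=3$, $m=1$ and $\omega=e_3$, so that $p=e_2$ and $q=-e_2$.
Then $L_p$ has the two vertices $\pm e_1$, while $L_q$ has only $-e_1$.
The two cones form the path with consecutive vertices $e_1,e_2,-e_1,-e_2$.

\begin{theorem}[{\cite[Theorem 3.4]{Mac}}]
\label{thm:manifold}
Let $0\le m\le n-1$.
Then $\Delta_{n,m}$ is a combinatorial $(n-1)$-manifold, and so $\Gr^{\var\le m}_{1,n}$ is a PL manifold, possibly with boundary.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:link}, $K_{n,m}$ is a combinatorial $(n-1)$-manifold.
By (PL3), so is its barycentric subdivision $K'$.
A chain of cells of $\Gr^{\var\le m}_{1,n}$ lifts uniquely to a chain of faces of $K_{n,m}$ once a lift of one of its members is chosen.
Hence the link of a nonempty chain in $\Delta_{n,m}$ is isomorphic to the link in $K'$ of either of its two lifts.
\end{proof}

\subsection{The collapse}
We now use the collapsibility in Lemma~\ref{lem:link}.

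\begin{theorem}[{\cite[Theorem 3.6]{Mac}}]
\label{thm:collapse}
Let $0\le m\le n-1$.
Then $\Gr^{\var\le m}_{1,n}\searrow\RP^m$.
\end{theorem}

\begin{proof}
If $n=m+1$, the two spaces are equal.
Let $n>m+1$.
The alternating vector $(\dots,1,-1,1)$ is not in $K_{n,m}$, so $L(e_n)$ is not full.
By Lemma~\ref{lem:link} it is collapsible.
Each cell with nonzero last coordinate has a unique representative $e_n+\tau$ with $\tau\in L(e_n)$, and this correspondence is an isomorphism of posets.
By (C2) these cells can be collapsed away.
What remains is $\Gr^{\var\le m}_{1,n-1}$, and we finish by induction on $n$.
\end{proof}

\subsection{The Cohen--Macaulay cases}
By Reisner's criterion~\cite{Rei}, a complex is Cohen--Macaulay over a field $\kk$ exactly when the link of each face, including the empty face, has no reduced $\kk$-homology below its dimension.
The following deduction is the same as in \cite{Mac}.

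\begin{corollary}[{\cite[Corollary 3.7]{Mac}}]
\label{cor:CM}
Over a field $\kk$ of characteristic other than $2$, the complex $\Delta_{n,m}$ is Cohen--Macaulay precisely when $m$ is even or $m=n-1$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:manifold}, only the empty face needs to be checked.
By Theorem~\ref{thm:collapse}, the $(n-1)$-dimensional complex $\Delta_{n,m}$ has the reduced $\kk$-homology of $\RP^m$.
This is zero for even $m$, and is one copy of $\kk$ in degree $m$ for odd $m$.
\end{proof}

\section{Networks with a single source}
\label{sec:meas}

In this section we identify $\Gr^S_{1,n}$, so that the results above apply to it.
We use two classical theorems on closed plane curves.
A simple curve has rotation number $\pm1$ (Hopf~\cite{Hopf}).
If the only multiple points of a curve are $c$ transverse double points, then its rotation number is congruent to $c+1$ modulo $2$ (Whitney~\cite{Whi}).

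The first lemma reduces the problem to a tree.
Its proof starts from the known idea of distributing the signs of paths over the edges and writing a linear system; see \cite[Theorem 7]{Meas} and \cite{AG}.

\begin{lemma}
\label{lem:tree}
Every network contains a tree, directed away from $k$, with the following property.
Each boundary vertex $j\ne k$ with $B_j\ne0$ lies in the tree, and the path $P_j:k\pathto j$ in the tree satisfies $\eps(P_j)=\sgn B_j$.
\end{lemma}

\begin{proof}
Deform the edges near each vertex $u$ so that they have a common directed tangent there, of angle $\theta_u\in\R$.
Along an edge $e:u\to w$ the tangent turns through $\theta_w-\theta_u+2\pi r_e$ for some integer $r_e$.
Put $\eps_e=(-1)^{r_e}$.
Adding up the turning along $C(P)$ gives
\[\eps(P)=\eta_j\prod_{e\in P}\eps_e\qquad\text{for all }P:k\pathto j,\]
where the sign $\eta_j$ depends only on $j$.
By Hopf's theorem, the product of the $\eps_e$ around a simple directed cycle is $-1$.
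We have $B_j=\eta_jy_j$, where the series $y_w=\sum_{P:k\pathto w}\prod_{e\in P}\eps_ex_e$ satisfy $y_k=1$ and
\begin{equation}
\label{eq:linear}
y_w=\sum_{e:u\to w}\eps_ex_ey_u\qquad(w\ne k).
\end{equation}

Consider any real solution of \eqref{eq:linear} at the given positive weights, with $y_k$ arbitrary.
For each $w\ne k$ with $y_w\ne0$, choose a summand with the sign of the sum, that is, an edge $e:u\to w$ with $\eps_ey_uy_w>0$.
The chosen edges contain no directed cycle, since the product of the $\eps_e$ around it would be $+1$.
So following them backwards from any such $w$ leads to $k$, through vertices at which $y$ is nonzero.

In particular, $y_k=0$ forces $y=0$.
Thus \eqref{eq:linear} is a nonsingular system in the unknowns $y_w$, $w\neq k$.
By Cramer's rule our series are rational functions which are defined at the given weights, and their values form the solution with $y_k=1$.
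For this solution the chosen edges form a tree, and $\prod_{e\in P_j}\eps_e=\sgn y_j$ by telescoping.
Multiplying by $\eta_j$ gives the claim.
\end{proof}

Fill the boundary circles of $S$ with disks $D_0,\dots,D_{b-1}$ to obtain a sphere, where $k\in\partial D_0$.
Since there are $b-1$ cuts and $T$ is connected, the cuts join the disks in the pattern of a tree, the \emph{cut tree}.
Fix a point $o$ inside $D_0$.
For $h\ne0$, let $\gamma_h$ be an arc from $o$ to $\partial D_h$ which follows the path in the cut tree, running along its cuts and across the intermediate disks.
Let $\gamma_0$ be empty.

\begin{lemma}
\label{lem:cross}
If $P:k\pathto j$ is a simple path and $j\in\partial D_h$, then $\eps(P)=(-1)^{|P\cap\gamma_h|}$.
\end{lemma}

\begin{proof}
Draw the two sides of each cut slightly apart, so that the return arc from $j$ to $k$ is simple.
A crossing of $P$ with a cut gives one double point of $C(P)$ for each side of that cut used by the return arc, and there are no other multiple points.
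The return arc traces a walk from $D_h$ to $D_0$ in the cut tree, so it uses a cut an odd number of times exactly when the cut lies on $\gamma_h$.
Now apply Whitney's theorem.
\end{proof}

The next two lemmas give the two inclusions.
Adding the boundary circles one at a time, and giving each negative run its own circle, are ideas from \cite[Lemmas 4.3 and 4.4]{Mac}.

\begin{lemma}
\label{lem:bound}
Every network satisfies $\var(B(N,T))\le2(b-1)$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:tree} and~\ref{lem:cross}, the entries on $\partial D_0$ are nonnegative.
Fix $h\ne0$, and let $j_1,\dots,j_r$ be the vertices on $\partial D_h$ with nonzero entries, listed around the circle from the end of $\gamma_h$.
We claim that the block $(B_{j_1},\dots,B_{j_r})$ changes sign at most once.

We may assume $r\ge2$.
In the tree of Lemma~\ref{lem:tree}, take the subtree with leaves $j_1,\dots,j_r$.
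It divides the disk complementary to $D_h$ into $r$ regions, one for each arc of $\partial D_h$ between consecutive leaves.
For $a<r$, let $R_a$ be the region bounded by the arc from $j_a$ to $j_{a+1}$ and the symmetric difference of $P_{j_a}$ and $P_{j_{a+1}}$.
The curve $\gamma_h$ misses that arc and ends outside $R_a$.
By Lemmas~\ref{lem:tree} and~\ref{lem:cross},
\[B_{j_a}B_{j_{a+1}}<0\iff|\gamma_h\cap\partial R_a|\text{ is odd}\iff o\in R_a.\]
This holds for at most one $a$, which proves the claim.

Now read $B(N,T)$ cyclically.
It is obtained from the entries on $\partial D_0$ by inserting zeros and the $b-1$ blocks, one at a time, working outwards in the cut tree.
Inserting a block adds at most three cyclic sign changes, one inside it and one at each end.
The number of cyclic sign changes is always even, so in fact it grows by at most two.
It starts at zero and therefore ends at no more than $2(b-1)$.
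\end{proof}

\begin{lemma}
\label{lem:construct}
If $v\in\R^n$ is nonzero and $\var(v)\le2(b-1)$, then $[v]\in\Gr^S_{1,n}$.
\end{lemma}

\begin{proof}
Scale $v$ so that its first nonzero entry is $v_k=1$.
Ignoring zeros, $v$ has at most $b-1$ maximal runs of negative entries.
Cut from one circle $\partial D_0$ to each of the others, and start $\partial T$ on $\partial D_0$.
Place $1,\dots,n$ in order along $\partial T$ so that each negative run, with the zeros inside it, has its own circle $\partial D_h$ with $h\ne0$, and all other vertices lie on $\partial D_0$.
Inside the disk $T$, draw noncrossing edges of weight $|v_j|$ from $k$ to each $j\ne k$ with $v_j\ne0$.
Then give the edges one full twist in a thin collar of each $\partial D_h$ with $h\ne0$, leaving the cuts in place.
Each edge ending on such a circle now crosses its cut once, so $B(N,T)=v$ by Lemma~\ref{lem:cross}.
If $v=e_k$, we keep the source from being isolated by joining it to an interior vertex which carries a loop.
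\end{proof}

Since $\var(v)\le n-1$ for every $v\in\R^n$, the last two lemmas prove the following.

\begin{theorem}[{\cite[Theorem 4.5]{Mac}}]
\label{thm:onesource}
Let $S$ have genus zero and $b\ge1$ boundary circles, and put $m=\min\{2(b-1),n-1\}$.
Then $\Gr^S_{1,n}=\Gr^{\var\le m}_{1,n}$.
\end{theorem}

By Section~\ref{sec:var}, the space $\Gr^S_{1,n}$ is therefore a PL manifold which collapses to $\RP^m$.
As $m$ is even or equal to $n-1$, its triangulation $\Delta_{n,m}$ is Cohen--Macaulay over every field of characteristic other than $2$.

\end{document}
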